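\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\rto}{\rightarrowtail}
\newcommand{\one}{\mathbf{1}}

\title{Regular Limits of Non-monotone Submodular Setfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

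\begin{document}
\maketitle
\tableofcontents
\newpage

\begin{abstract}
Bérczi, Borbényi, Lovász and Tóth proved that a quotient-convergent sequence of increasing submodular setfunctions has a limit on the Borel sets of the Cantor set. We show that such a limit exists for arbitrary bounded setfunctions. Our main result is that for submodular setfunctions, monotone or not, the limit can be chosen regular with respect to compact and open sets. To prove this, we extend Choquet's theorem on the capacitability of Borel sets to bounded submodular setfunctions that need not be monotone, on any Polish space. We also determine which submodular sequences have a limit that is continuous from above or from below. Examples show that regular limits may fail to exist without submodularity, and that their quotient sets cannot be required to be closed, even for matroids.
\end{abstract}

\section{Introduction}
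\label{sec:intro}

A limit theory of finite structures needs a class of analytic objects in which every convergent sequence has a limit. For graphs, graphons and graphings play this role~\cite{Lbook}. For matroids and other setfunctions, Bérczi, Borbényi, Lovász and Tóth~\cite{BBLT} proposed \emph{quotient-convergence}, which compares setfunctions through their values on the unions of classes of finite partitions. Their main theorem~\cite[Theorem~3.1]{BBLT} represents the limit of a convergent sequence of \emph{increasing} submodular setfunctions on the Borel sets of the Cantor set. They first find a limit on the clopen sets, and then extend it by Choquet's capacitability theorem~\cite{Choquet}. The resulting setfunction is inner and outer regular and continuous from below. Structured objects on the limit side of matroid theory have since been studied in~\cite{BIS}.

Many important submodular setfunctions, above all the cut functions of graphs and hypergraphs, are not monotone. Convergent sequences of this kind are considered in~\cite{BBLT,BBLT2}. The second of these papers quotes the existence theorem without mentioning monotonicity, but the extension to Borel sets in~\cite{BBLT} depends on it. Lovász~\cite{Lsub,Lchoq} carried the Choquet integral over to the non-monotone case by showing that bounded submodular setfunctions have bounded variation. This does not reduce capacitability to the classical case: by a result of Bérczi, Gehér, Imolay, Lovász and Schwarcz~\cite{BGILS}, a bounded submodular setfunction need not be the sum of an increasing and a decreasing submodular setfunction, and it need not be the difference of two increasing submodular ones.

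\medskip

In this paper, we strengthen the theorem of~\cite{BBLT} in two ways (Theorem~\ref{thm:main}). First, every quotient-convergent sequence of bounded setfunctions has a limit on the Borel sets of the Cantor set, with no further hypothesis, and this limit attains all limiting quotients. The proof is a short ultrafilter argument, which gives no regularity (Section~\ref{sec:ultra}). Second, every quotient-convergent sequence of bounded submodular setfunctions has a \emph{regular} limit. This is our main result. It follows from the fact that every bounded submodular setfunction on the clopen sets has a unique regular extension to the Borel sets (Section~\ref{sec:cap}). Thus the clopen and the regular Borel representations of a limit are in bijection. The proof applies Choquet's theorem both to a set and to its complement, and replaces monotonicity by the random-set inequality of Feige, Mirrokni and Vondrák~\cite{FMV}. We then deduce a non-monotone capacitability theorem for all Polish spaces (Section~\ref{sec:polish}).

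One would like a single theorem giving a limit with both properties for every sequence. We disprove this in both respects. A convergent sequence of increasing subadditive setfunctions may have no regular limit (Example~\ref{ex:matching}), and there is a convergent sequence of matroids none of whose regular limits attains all limiting quotients (Section~\ref{sec:exact}). Continuity from below may also be impossible without monotonicity. We characterize the submodular sequences for which it is possible, and show that every regular limit then has it; the same holds for continuity from above (Section~\ref{sec:cont}). In particular, this identifies the sequences that have a limit among the continuous submodular setfunctions used in~\cite{YZZ}. We do not characterize the non-submodular sequences that have a regular limit.

\section{Quotient-convergence and regularity}
\label{sec:defs}

All setfunctions are real valued and defined on families closed under finite unions and intersections. Unless we say otherwise, they are \emph{bounded and vanish on $\emptyset$}. We write $\|\cdot\|$ for the supremum norm. A setfunction $\fg$ is \emph{submodular} if
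\[
\fg(X\cap Y)+\fg(X\cup Y)\le\fg(X)+\fg(Y)
\]
throughout its domain. On a sigma-algebra, it is \emph{continuous from above} if $X_n\downarrow X$ implies $\fg(X_n)\to\fg(X)$, and \emph{continuous from below} if $X_n\uparrow X$ implies the same.

The Borel sets of a Polish space $J$ are denoted by $\cB(J)$. Let $C=\{0,1\}^\N$ be the Cantor set and $\cH$ the countable algebra of its clopen subsets. Let $\cP_n$ be the partition of $C$ according to the first $n$ coordinates; we call its classes \emph{cells}.

\subsection{Quotients and limits}

We recall the notions of~\cite{BBLT}. For a setfunction $\fg$ on a set-algebra $(J,\cB)$, let $Q_k(\fg)\subseteq\R^{2^k}$ consist of the \emph{quotients} $\fg\circ F^{-1}$, where $F\colon J\to[k]$ is measurable, and let $\overline Q_k(\fg)$ be its closure. We identify $F$ with an ordered partition $\cP$, whose classes may be empty, and also write $\fg/\cP$ for the quotient.

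A sequence $(\fg_n\colon n\in\N)$ is \emph{quotient-convergent} if, for each $k$, the sets $Q_k(\fg_n)$ converge in the Hausdorff distance to a compact set, which we always denote by $S_k$. Taking $k=2$ shows that $\sup_n\|\fg_n\|<\infty$. A setfunction $\fg$ is a \emph{limit} of the sequence, written $\fg_n\rto\fg$, if $\overline Q_k(\fg)=S_k$ for all $k$. We call the limit \emph{exact} if $Q_k(\fg)=S_k$ for all $k$. Being submodular and being increasing are closed conditions on the members of $Q_4$, so each of these properties passes to every limit.

\subsection{Regularity}

A \emph{bracket} of a set $B$ in a Polish space $J$ is a pair $(K,U)$ with $K$ compact, $U$ open and $K\subseteq B\subseteq U$. Two brackets $(K,U)$ and $(K',U')$ of $B$ have the common \emph{refinement} $(K\cup K',U\cap U')$. We call a setfunction $\fg$ on $\cB(J)$ \emph{regular} if for every Borel set $B$ and every $\eps>0$ there is a bracket $(K,U)$ of $B$ such that
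\[
|\fg(X)-\fg(B)|\le\eps\qquad\text{for all Borel sets $X$ with $K\subseteq X\subseteq U$.}
\]
For increasing setfunctions this is the usual inner and outer regularity, so the limit constructed in~\cite{BBLT} is regular.

For a compact set $K$ and an open set $U\supseteq K$ in $C$, put
\[
[K,U]=\{H\in\cH\mid K\subseteq H\subseteq U\}.
\]
This family is nonempty by compactness. A set $B\subseteq C$ is \emph{capacitable} for a setfunction $\psi$ on $\cH$ if for every $\eps>0$ it has a bracket $(K,U)$ with $\sup_{[K,U]}\psi-\inf_{[K,U]}\psi\le\eps$. The last part of the next lemma is a non-monotone version of~\cite[Lemma~3.9]{BBLT}.

\begin{lem}\label{lem:extension}
A setfunction $\psi$ on $\cH$ has a regular extension $\fg$ to $\cB(C)$ if and only if every Borel set is capacitable for $\psi$. In this case $\fg$ is unique, and $\overline Q_k(\fg)=\overline Q_k(\psi)$ for every $k$.
\end{lem}
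\begin{proof}
Necessity is clear. Suppose that all Borel sets are capacitable. As $(K,U)$ runs through the brackets of a Borel set $B$, the closures of the sets $\psi([K,U])$ form a downward directed family of nonempty compact sets with arbitrarily small diameters. Let $\fg(B)$ be their unique common point. Any regular extension must take this value at $B$. The bracket $(H,H)$ shows that $\fg(H)=\psi(H)$ for $H\in\cH$. If $K\subseteq X\subseteq U$, then $(K,U)$ is also a bracket of $X$, so both $\fg(X)$ and $\fg(B)$ lie in the closure of $\psi([K,U])$. Hence $\fg$ is regular.

Clearly $Q_k(\psi)\subseteq Q_k(\fg)$. Let $(B_1,\dots,B_k)$ be a Borel partition and $\eps>0$. For each $I\subseteq[k]$, choose a bracket $(K_I,U_I)$ of $B_I=\bigcup_{i\in I}B_i$ such that $|\psi-\fg(B_I)|\le\eps$ on $[K_I,U_I]$. The open set
\[
W_i=\bigcap_{I\ni i}U_I\ \cap\ \bigcap_{I\not\ni i}(C\setminus K_I)
\]
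contains $B_i$, so these sets cover $C$. For large $n$, every cell of $\cP_n$ lies in some $W_i$. This gives a clopen partition $(H_1,\dots,H_k)$ with $H_i\subseteq W_i$. For every $I$ we have $\bigcup_{i\in I}H_i\in[K_I,U_I]$. Thus the quotients defined by the two partitions are at distance at most $\eps$.
\end{proof}

In particular, $\fg/\cP_n\rto\fg$ for every regular $\fg$ on $\cB(C)$. The following examples show that regularity does not imply continuity, and that it is a real restriction on a limit.

\begin{ex}[A single hyperedge]\label{ex:edge}
Let $\fg_n(X)=\one(\emptyset\ne X\ne[n])$ for $X\subseteq[n]$. This is the cut function of one hyperedge, and it is submodular. The setfunction $\one(\emptyset\ne X\ne C)$ on $\cB(C)$ is a regular limit of the sequence. It is continuous neither from above nor from below. By Theorem~\ref{thm:cont}, the same is true of every limit of this sequence on a sigma-algebra.
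\end{ex}

\begin{ex}[Perfect matchings]\label{ex:matching}
Let $J_n=[n]\times\{0,1\}$, call the sets $\{i\}\times\{0,1\}$ \emph{edges}, and let $\fg_n(X)$ be the maximum of $|X\cap e|$ over all edges $e$. As a maximum of measures, $\fg_n$ is increasing and subadditive. The quotient $\fg_n\circ F^{-1}$ depends only on the set of pairs $(F(i,0),F(i,1))$, so $Q_k(\fg_n)$ is the same finite set $S_k$ for all $n\ge k^2$. We show that this convergent sequence has no regular limit on $\cB(C)$.

Suppose that $\fg$ is such a limit. Since $\fg_m$ is a quotient of $\fg_n$ for $n\ge m$, and $S_{2m}$ is finite, Lemma~\ref{lem:extension} gives continuous maps $F_m\colon C\to J_m$ with $\fg\circ F_m^{-1}=\fg_m$. Let $P=F_1^{-1}(\{(1,0)\})$, and let $\cA\subseteq\cH$ be the algebra generated by the preimages of edges under all the maps $F_m$. Then
\[
\fg(X)\in\{0,2\}\quad\text{and}\quad\fg(X\triangle P)=1\qquad(X\in\cA).
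\]
Indeed, the quotient of $\fg$ by $(F_1,\dots,F_m)$ equals the quotient of some $\fg_n$ by a map $(F_1',\dots,F_m')$. Each $F_j'$ sends edges onto edges, because $\fg_j(F'_j(e))\ge\fg_n(e)=2$. So for large $m$, the set $X$ corresponds to a union of edges of $J_n$, and $P$ to a set meeting each edge once.

The members of $\cA$ of value $0$ form an ideal, and $\cA$ contains arbitrarily many disjoint sets outside this ideal. The quotient algebra is therefore infinite, so there are pairwise disjoint $X_1,X_2,\ldots\in\cA$ of value $2$. Put $O_m=X_1\cup\dots\cup X_m$ and $O=\bigcup_mO_m$, and let $(K,U)$ be a bracket of $O\triangle P$. The compact sets $K\setminus P$ and $P\setminus U$ lie in $O$, hence in some $O_m$. Then $K\subseteq O_m\triangle P$ and $X_{m+1}\subseteq U$. Since $\fg$ is increasing, $\fg(K)\le1$ and $\fg(U)\ge2$, contradicting regularity.
\end{ex}

\section{Construction of the limit objects}
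\label{sec:main}

The goal of this section is the following theorem.

\begin{thm}\label{thm:main}
Let $(\fg_n\colon n\in\N)$ be a quotient-convergent sequence of bounded setfunctions on arbitrary set-algebras.
\begin{enumerate}[label=(\alph*)]\itemsep0em
\item The sequence has an exact limit on $\cB(C)$.
\item If the setfunctions $\fg_n$ are submodular, then the sequence has a regular submodular limit on $\cB(C)$.
\end{enumerate}
\end{thm}

Section~\ref{sec:ultra} proves part (a) and derives a limit on the clopen sets from it. Section~\ref{sec:cap} shows that in the submodular case this limit has a regular extension, which gives part (b). Section~\ref{sec:polish} transfers the extension theorem to other spaces.

\subsection{Limits of arbitrary setfunctions}
\label{sec:ultra}

Ultralimits are a standard tool in limit theories; see, e.g.,~\cite{ES}. Here they can be taken on a countable ground set, so Borel measurability comes for free.

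\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We first pass to finite ground sets, as in~\cite[Theorem~4.1]{BBLT}. Choose finite $(1/n)$-nets in $Q_1(\fg_n),\dots,Q_n(\fg_n)$, and let $\psi_n$ be the quotient of $\fg_n$ by the common refinement of partitions realizing their points. For $k\le n$, the sets $Q_k(\psi_n)$ and $Q_k(\fg_n)$ are at distance at most $1/n$. Hence $Q_k(\psi_n)\to S_k$.

Identify the ground sets of the $\psi_n$ with pairwise disjoint finite sets $I_n\subseteq C$. Fix a nonprincipal ultrafilter $\omega$ on $\N$, and define
\[
\fg(X)=\lim_{n\to\omega}\psi_n(X\cap I_n)\qquad(X\in\cB(C)).
\]
For a Borel map $F\colon C\to[k]$, we have $\fg\circ F^{-1}=\lim_{n\to\omega}\psi_n\circ(F|_{I_n})^{-1}\in S_k$. Conversely, for $\alpha\in S_k$ choose maps $F_n\colon I_n\to[k]$ with $\psi_n\circ F_n^{-1}\to\alpha$. Let $F$ agree with $F_n$ on each $I_n$ and equal $1$ elsewhere. It is Borel, being constant outside a countable set, and $\fg\circ F^{-1}=\alpha$.
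\end{proof}

This also gives another proof of the existence of a limit on the clopen sets~\cite[Corollary~3.3]{BBLT}.

\begin{cor}\label{cor:clopen}
Every quotient-convergent sequence has a limit on $\cH$.
\end{cor}
\begin{proof}
Let $\fg$ be an exact limit on $\cB(C)$. Choose countably many Borel partitions whose quotients are dense in every $S_k$, and list their classes as $A_1,A_2,\dots$. Define $\Theta\colon C\to C$ by $\Theta(x)=(\one_{A_j}(x))_{j\in\N}$, and let $\psi(H)=\fg(\Theta^{-1}(H))$ for $H\in\cH$. Then $Q_k(\psi)\subseteq S_k$. Each chosen partition is the preimage of a clopen partition, so $Q_k(\psi)$ is dense in $S_k$.
\end{proof}

\begin{rem}\label{rem:parity}
In the generality of part (a), a nonconstructive step is unavoidable. The setfunctions $|X|\bmod 2$ on $[2n]$ form a convergent sequence. Let $\fg$ be a limit on a sigma-algebra. It is $0$-$1$ valued and additive modulo $2$. The sets with no measurable subset of value $1$ form an ideal with infinite quotient, so there are disjoint sets $X_1,X_2,\dots$ of value $1$. The function $I\mapsto\fg(\bigcup_{j\in I}X_j)$ on $\{0,1\}^\N$ changes its value whenever a single coordinate is changed. By the Lebesgue density theorem, it is not measurable.
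\end{rem}

\subsection{Capacitability without monotonicity}
\label{sec:cap}

The main step towards part (b) is the following.

\begin{thm}\label{thm:cap}
Let $\psi$ be a bounded submodular setfunction on $\cH$. Then every Borel subset of $C$ is capacitable for $\psi$.
\end{thm}

We use three known results. A setfunction $c$ on the compact subsets of a Polish space is \emph{continuous from the right} if for every compact $K$ and $\eps>0$ there is an open $U\supseteq K$ such that $|c(L)-c(K)|\le\eps$ for all compact $L$ with $K\subseteq L\subseteq U$. The first result is from~\cite{Choquet}; see also~\cite[Section~30]{Kechris}.

\begin{thm}[Choquet]\label{thm:choquet}
Let $c$ be an increasing submodular setfunction on the compact subsets of a Polish space, continuous from the right. Then for every Borel set $B$,
\[
\sup_{L\subseteq B}c(L)=\inf_{V\supseteq B}\ \sup_{L\subseteq V}c(L),
\]
where $L$ ranges over compact sets and $V$ over open sets.
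\end{thm}

The other two are from~\cite{Lsub,Lchoq} and~\cite{FMV}, respectively. We include their short proofs.

\begin{lem}[Lovász]\label{lem:bv}
If $\psi$ is bounded and submodular on $\cH$, then there is a bounded increasing setfunction $v$ on $\cH$ such that $|\psi(H')-\psi(H)|\le v(H')-v(H)$ whenever $H\subseteq H'$.
\end{lem}
\begin{proof}
Let $v(H)$ be the supremum of $\sum_i|\psi(H_i)-\psi(H_{i-1})|$ over all clopen chains $\emptyset=H_0\subseteq\dots\subseteq H_r=H$. Only boundedness needs a proof. Given a chain, let $P$ be the set of indices with positive increment, and let $Z_i$ be the union of the sets $H_j\setminus H_{j-1}$ with $j\in P$, $j\le i$. For $i\in P$, submodularity applied to $Z_i$ and $H_{i-1}$ gives $\psi(H_i)-\psi(H_{i-1})\le\psi(Z_i)-\psi(Z_{i-1})$. So the positive increments sum to at most $\psi(Z_r)\le\|\psi\|$. All increments sum to $\psi(H)$, and hence $v(H)\le3\|\psi\|$.
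\end{proof}

\begin{lem}[Feige, Mirrokni and Vondrák]\label{lem:fmv}
Let $h\ge0$ be submodular on the subsets of a finite set $N$, where $h(\emptyset)>0$ is allowed. If $R$ is a uniformly random subset of $N$, then $h(A)\le4\,\E h(R)$ for every $A\subseteq N$.
\end{lem}
\begin{proof}
Put $R_1=A\cap R$, $R_2=A\setminus R$, $R_1'=R\setminus A$ and $R_2'=N\setminus(A\cup R)$. By submodularity and nonnegativity, $h(A)\le h(R_1)+h(R_2)$ and $h(R_i)\le h(R_i\cup R_1')+h(R_i\cup R_2')$. Each of the four sets $R_i\cup R_j'$ is uniformly distributed.
\end{proof}

We apply Choquet's theorem in the following form.

\begin{lem}\label{lem:cover}
Let $W\subseteq C$ be open, let $B\subseteq W$ be Borel, and let $g$ be bounded and submodular on $[\emptyset,W]$, with $g(\emptyset)$ arbitrary. Suppose that $\inf_{[L,W]}g\le t$ for every compact $L\subseteq B$. Then for every $\eps>0$ there is an open set $V$ with $B\subseteq V\subseteq W$ such that $\inf_{[L,W]}g<t+\eps$ for every compact $L\subseteq V$.
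\end{lem}
\begin{proof}
For compact $L\subseteq W$, let $c(L)=\inf_{[L,W]}g$. This function is increasing. It is submodular, since $Y_i\in[L_i,W]$ for $i=1,2$ implies $Y_1\cap Y_2\in[L_1\cap L_2,W]$ and $Y_1\cup Y_2\in[L_1\cup L_2,W]$. It is continuous from the right, since every $Y\in[L,W]$ is an open neighborhood of $L$ whose compact subsets $L'$ satisfy $c(L')\le g(Y)$. Now apply Theorem~\ref{thm:choquet} to $c-c(\emptyset)$ on the Polish space $W$.
\end{proof}

The lemma bounds $g$ only on some superset of $L$, which says nothing about $L$ itself if $g$ is not monotone. In the last step of the proof below, we therefore apply it to an average of $\psi$ over random subsets. By Lemma~\ref{lem:fmv}, a bound on this average at a set controls $\psi$ on its subsets.

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Fix a Borel set $B$ and $\eps>0$. Take $v$ from Lemma~\ref{lem:bv}, and put $v(L)=\inf_{[L,C]}v$ for compact $L$. Let
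\[
s=\sup\{v(L)\mid L\subseteq B\text{ compact}\},\qquad \ell=\sup_{(K,U)}\ \inf_{[K,U]}\psi,
\]
where the second supremum is over the brackets of $B$. Both numbers are finite. Fix a bracket $(K,U)$ of $B$ such that
\begin{equation}\label{eq:choice}
v(K)\ge s-\eps\qquad\text{and}\qquad\psi\ge\ell-\eps\ \text{ on }[K,U].
\end{equation}
This is possible because both conditions are preserved under refinement. Consider the family
\[
\cY=\{Y\in[K,C]\mid v(Y)\le s+\eps\}.
\]
It has the following properties.
\begin{enumerate}[label=(Y\arabic*)]\itemsep0em
\item Every compact $L\subseteq B$ is contained in a member of $\cY$.
\item If $Y\in\cY$, then $[K,Y]\subseteq\cY$.
\item If $Y,Y'\in\cY$, then $|\psi(Y)-\psi(Y')|\le4\eps$.
\end{enumerate}
Here (Y1) follows from $v(K\cup L)\le s$, and (Y2) from the monotonicity of $v$. For (Y3), note that $v(Y\cap Y')\ge v(K)\ge s-\eps$. By Lemma~\ref{lem:bv}, both $\psi(Y)$ and $\psi(Y')$ are then within $2\eps$ of $\psi(Y\cap Y')$.

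We first show that
\begin{equation}\label{eq:low}
\psi\le\ell+5\eps\quad\text{on }\cY.
\end{equation}
Apply Lemma~\ref{lem:cover} to the open set $W=C\setminus K$, the Borel set $C\setminus B$, and the submodular function $Z\mapsto\psi(C\setminus Z)$. The infimum of this function over $[L,W]$ equals $\inf_{[K,C\setminus L]}\psi$. For compact $L\subseteq C\setminus B$ it is at most $\ell$, because $(K,C\setminus L)$ is a bracket of $B$. We obtain an open set $V$ with $C\setminus B\subseteq V\subseteq C\setminus K$ such that
\[
\inf_{[K,C\setminus L]}\psi<\ell+\eps\qquad\text{for every compact }L\subseteq V.
\]
By (Y1), the compact set $C\setminus V\subseteq B$ is contained in some $Y\in\cY$. Taking $L=C\setminus Y$, we find a member of $[K,Y]$ with value less than $\ell+\eps$. Now (Y2) and (Y3) give~\eqref{eq:low}.

Put $f=\psi-\ell+\eps$. By~\eqref{eq:choice} and~\eqref{eq:low}, we have $f\ge0$ on $[K,U]$ and $f\le6\eps$ on $\cY$. Let $K_n$ be the union of the cells of $\cP_n$ that meet $K$. Select each cell of $\cP_n$ contained in $U\setminus K$ independently with probability $1/2$, and let $R_n$ be the union of the selected cells. Define
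\[
g_n(Y)=\E f\bigl(K_n\cup(Y\cap R_n)\bigr)\qquad(Y\in\cH).
\]
For fixed $R_n$, the map $Y\mapsto K_n\cup(Y\cap R_n)$ preserves unions and intersections, so $g_n$ is submodular. The functions $g_n$ are uniformly bounded and $\cH$ is countable. Hence a subsequence converges pointwise to a bounded submodular function $g$. We claim that
\begin{align}
g(Y)&\le6\eps&&\text{for }Y\in\cY,\label{eq:gsmall}\\
f(H)&\le4g(Y)&&\text{for }H\in[K,U]\text{ and }Y\in[H,C].\label{eq:gbig}
\end{align}
If $Y\in\cY$, then $K_n\subseteq Y$ for large $n$. So $K_n\cup(Y\cap R_n)\in[K,Y]\subseteq\cY$, which proves~\eqref{eq:gsmall}. For~\eqref{eq:gbig}, let $n$ be so large that $H$ and $Y$ are unions of cells of $\cP_n$. Then $K_n\subseteq H\subseteq U$. Let $N$ be the set of cells contained in $(Y\cap U)\setminus K$, and put $h(A)=f(K_n\cup\bigcup A)$ for $A\subseteq N$. All the sets $K_n\cup\bigcup A$ belong to $[K,U]$, so $h$ is nonnegative and submodular. One of these sets is $H$, and the average of $h$ is $g_n(Y)$. Lemma~\ref{lem:fmv} gives $f(H)\le4g_n(Y)$, and~\eqref{eq:gbig} follows.

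By (Y1) and~\eqref{eq:gsmall}, Lemma~\ref{lem:cover} applies to $g$ and $B$ with $W=C$ and $t=6\eps$. It gives an open set $V'\supseteq B$ each of whose compact subsets lies in a clopen set $Y$ with $g(Y)<7\eps$. Together with~\eqref{eq:gbig}, this yields
\[
0\le f(H)\le28\eps\qquad\text{for every }H\in[K,U\cap V'].
\]
Since $(K,U\cap V')$ is a bracket of $B$ and $\eps$ was arbitrary, $B$ is capacitable.
\end{proof}

\begin{cor}\label{cor:bijection}
Restriction to $\cH$ is a bijection from the regular bounded submodular setfunctions on $\cB(C)$ onto the bounded submodular setfunctions on $\cH$. It preserves every $\overline Q_k$.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:cap} with Lemma~\ref{lem:extension}. The regular extension is submodular because $\overline Q_4$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Corollary~\ref{cor:clopen} gives a limit on $\cH$, which is necessarily submodular. By Corollary~\ref{cor:bijection}, its regular extension is a submodular limit of the same sequence.
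\end{proof}

\begin{cor}
The regular submodular setfunctions $\fg$ on $\cB(C)$ with $\|\fg\|\le1$ form a compact space under quotient-convergence.
\end{cor}
\begin{proof}
The nonempty compact subsets of $[-1,1]^{2^k}$ form a compact space in the Hausdorff distance. By diagonalization, every sequence has a quotient-convergent subsequence, and Theorem~\ref{thm:main}(b) provides a limit in the space.
\end{proof}

\begin{rem}
Choquet's theorem also holds for analytic sets. Theorem~\ref{thm:cap} cannot be extended to them in ZFC. Identify the Cantor set with $C\times C$, let $p$ be the first projection and $\lambda$ the uniform measure on $C$, and write $X^c$ for the complement. The setfunction $\psi(H)=\lambda(p(H^c))-1$ is submodular. For a bracket $(K,U)$ of a set $A$, we have $p(U^c)\subseteq p(A^c)\subseteq p(K^c)$, and the oscillation of $\psi$ on $[K,U]$ is $\lambda(p(K^c))-\lambda(p(U^c))$. So if all analytic sets were capacitable, then all projections of coanalytic sets would be measurable. This fails in Gödel's constructible universe; see~\cite[Chapter~25]{Jech}.
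\end{rem}

\subsection{Extension to Polish spaces}
\label{sec:polish}

We now remove monotonicity in the original setting of Theorem~\ref{thm:choquet}.

\begin{thm}\label{thm:polish}
Let $\fg$ be a bounded submodular setfunction on the compact subsets of a Polish space $J$. Then $\fg$ has a regular extension to $\cB(J)$ if and only if it is continuous from the right. This extension is unique and submodular.
\end{thm}

To use Theorem~\ref{thm:cap}, we need a submodular setfunction on a set-algebra. We obtain one as an upper envelope of signed measures. Representations of this type are classical; see~\cite{Choquet,Anger}, and~\cite{Lsub} for finitely additive measures. We prove the version we need.

\begin{lem}\label{lem:envelope}
Let $\fg$ be a bounded submodular setfunction on the compact subsets of a compact metric space $T$, continuous from the right. Let $M(\fg)$ be the set of finite signed Borel measures $\mu$ with $\mu(T)=\fg(T)$ and $\mu(L)\le\fg(L)$ for all compact $L$. For $B\in\cB(T)$, put
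\[
\underline\fg(B)=\sup_{(K,U)}\ \inf\{\fg(L)\mid L\text{ compact},\ K\subseteq L\subseteq U\},
\]
where $(K,U)$ ranges over the brackets of $B$. Then $\underline\fg(B)=\sup_{\mu\in M(\fg)}\mu(B)$, and $\underline\fg$ is submodular.
\end{lem}
\begin{proof}
Continuity from the right gives $\fg(L_n)\to\fg(L)$ for compact sets $L_n\downarrow L$. For a bounded upper semicontinuous function $f\ge0$, let
\[
\widehat\fg(f)=\int_0^\infty\fg(\{f\ge t\})\,dt.
\]
The integrand is left-continuous, so the integral exists. By dominated convergence, $f_n\downarrow f$ implies $\widehat\fg(f_n)\to\widehat\fg(f)$ for such functions.

We claim that $\widehat\fg(f+g)\le\widehat\fg(f)+\widehat\fg(g)$. If $f$ and $g$ are integer valued, list their nonempty level sets $\{f\ge j\}$ and $\{g\ge j\}$ for $j\ge1$. Repeatedly replace two incomparable sets on the list by their union and intersection. This keeps the sum of the indicator functions and does not increase the sum of the $\fg$-values. The process terminates, since the sum of the squared sizes increases, size being the number of atoms in the finite algebra generated by the list. The nonempty members of the final chain are the level sets of $f+g$, which proves the claim in this case. The general case follows by scaling and the approximation $2^{-n}(\lfloor2^nf\rfloor+1)\downarrow f$.

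The rule $\widehat\fg(f+a)=\widehat\fg(f)+a\fg(T)$ extends $\widehat\fg$ to a sublinear functional on all continuous functions, with $|\widehat\fg(f)|\le3\|\fg\|\|f\|$. Fix a bracket $(K,U)$ of $B$, and let $m$ be the corresponding infimum in the definition of $\underline\fg(B)$. The continuous functions $f$ with $\one_K\le f\le\one_U$ form a nonempty convex set $D$, on which $\widehat\fg\ge m$. By the Mazur--Orlicz theorem~\cite{MO}, a sublinear functional dominates a linear functional having the same infimum on a given nonempty convex set. So there is a linear $\mu\le\widehat\fg$ with $\mu\ge m$ on $D$. It is bounded, so it is a finite signed measure. Testing it on the constants $\pm1$ and on continuous functions decreasing to $\one_L$ shows that $\mu\in M(\fg)$. By the regularity of $|\mu|$ and Urysohn's lemma, $\one_B$ lies in the $L^1(|\mu|)$-closure of $D$. Hence $\mu(B)\ge m$.

Conversely, given $\mu\in M(\fg)$ and $\eps>0$, take a bracket of $B$ with $|\mu|(U\setminus K)\le\eps$. Then $\fg(L)\ge\mu(L)\ge\mu(B)-\eps$ for all compact $L$ with $K\subseteq L\subseteq U$. This proves the formula for $\underline\fg$.

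Finally, let $\mu,\nu\in M(\fg)$ and let $B_1,B_2$ be Borel. Choose brackets $(K_i,U_i)$ of $B_i$ with $(|\mu|+|\nu|)(U_i\setminus K_i)\le\eps$, and compact sets $L_i$ with $K_i\subseteq L_i\subseteq U_i$ and $\fg(L_i)\le\underline\fg(B_i)+\eps$. Then
\begin{align*}
\mu(B_1\cap B_2)+\nu(B_1\cup B_2)&\le\mu(L_1\cap L_2)+\nu(L_1\cup L_2)+2\eps\\
&\le\fg(L_1)+\fg(L_2)+2\eps\le\underline\fg(B_1)+\underline\fg(B_2)+4\eps.
\end{align*}
Letting $\eps\to0$ and taking suprema over $\mu$ and $\nu$ gives submodularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polish}]
Regularity at a compact set implies continuity from the right at that set. Two regular extensions agree, since for a suitable common bracket $(K,U)$ of $B$, both values at $B$ are within $\eps$ of $\fg(K)$. It remains to prove existence, and we may assume $J\neq\emptyset$.

For compact $T\subseteq J$, let $\underline\fg_T$ be the setfunction obtained by applying Lemma~\ref{lem:envelope} inside $T$. Take an ultrafilter $\omega$ on the family of compact subsets of $J$ that contains $\{T\mid T\supseteq K\}$ for every compact $K$. Then $\sigma(B)=\lim_{T\to\omega}\underline\fg_T(B\cap T)$ is a bounded submodular setfunction on $\cB(J)$. If $K$, $\eps$ and $U$ are as in the definition of continuity from the right, then
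\begin{equation}\label{eq:sigma}
|\sigma(B)-\fg(K)|\le\eps\qquad\text{for all Borel sets $B$ with $K\subseteq B\subseteq U$.}
\end{equation}
Indeed, for $T\supseteq K$ we may compute $\underline\fg_T(B\cap T)$ using only the brackets that refine $(K,U\cap T)$.

Embed $J$ as a $G_\delta$ subset of a compact metric space $J'$, and let $\pi\colon C\to J'$ be a continuous surjection~\cite[Section~4]{Kechris}. For $x\in J$, let $\tau(x)$ be the lexicographically first point of $\pi^{-1}(x)$. The map $\tau\colon J\to C$ is Borel, because the preimage of a closed initial segment $I$ is $J\cap\pi(I)$. By Corollary~\ref{cor:bijection}, the submodular setfunction $H\mapsto\sigma(\tau^{-1}(H))$ on $\cH$ has a regular submodular extension $\psi$. Define
\[
\fg'(B)=\psi(\pi^{-1}(B))\qquad(B\in\cB(J)).
\]
This setfunction is submodular. If $(K',U')$ is a bracket of $\pi^{-1}(B)$, then $(\pi(K'),J\setminus\pi(C\setminus U'))$ is a bracket of $B$, and the preimage of any set between its members lies between $K'$ and $U'$. Hence $\fg'$ is regular.

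To see that $\fg'$ extends $\fg$, take $K$, $\eps$ and $U$ as in~\eqref{eq:sigma}, and write $U=J\cap V$ with $V$ open in $J'$. Every $H\in[\pi^{-1}(K),\pi^{-1}(V)]$ satisfies $K\subseteq\tau^{-1}(H)\subseteq U$, and so $|\psi(H)-\fg(K)|\le\eps$. By the regularity of $\psi$, we get $|\fg'(K)-\fg(K)|\le\eps$.
\end{proof}

If $\fg$ is regular on $\cB(C)$, then the function $\underline\fg$ formed from its values on compact sets is $\fg$ itself. So Lemma~\ref{lem:envelope} gives an explicit description of the limit in Theorem~\ref{thm:main}(b).

\begin{cor}\label{cor:envelope}
Every regular bounded submodular setfunction $\fg$ on $\cB(C)$ satisfies $\fg(B)=\sup_{\mu\in M(\fg)}\mu(B)$ for all Borel sets $B$. Consequently, $\fg(X)\le\liminf_n\fg(X_n)$ whenever $X_n\uparrow X$ or $X_n\downarrow X$.
\end{cor}

\section{Properties of regular limits}
\label{sec:properties}

In this section we ask how much more can be required of a regular limit. It has every one-sided continuity property that any limit on a sigma-algebra has, but in general it cannot be exact.

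\subsection{Continuity}
\label{sec:cont}

For a setfunction $\fg$ on a set-algebra $(J,\cB)$, define
\[
a_k(\fg)=\sup\Bigl\{\min_{i\in[k]}\fg(X_i)\Bigm| X_1,\dots,X_k\in\cB\text{ pairwise disjoint}\Bigr\},\qquad
\fg^c(X)=\fg(J\setminus X)-\fg(J).
\]
The numbers $a_k(\fg)$ are nonnegative and nonincreasing in $k$. Since $a_k(\fg)$ is the supremum of a Lipschitz function over $Q_{k+1}(\fg)$, the convergence $\fg_n\rto\fg$ implies $a_k(\fg_n)\to a_k(\fg)$.

\begin{thm}\label{thm:cont}
For a quotient-convergent sequence $(\fg_n\colon n\in\N)$ of submodular setfunctions, the following are equivalent.
\begin{enumerate}[label=(\roman*)]\itemsep0em
\item Some limit defined on a sigma-algebra is continuous from above.
\item $\lim_{k\to\infty}\lim_{n\to\infty}a_k(\fg_n)=0$.
\item Every regular limit on $\cB(C)$ is continuous from above.
\end{enumerate}
The same equivalence holds for continuity from below, with $\fg_n^c$ in place of $\fg_n$ in (ii).
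\end{thm}

For increasing setfunctions we have $\fg_n^c\le0$, so the condition for continuity from below always holds, in accordance with~\cite{BBLT}. In Example~\ref{ex:edge}, both double limits equal $1$. The proof uses the following observation.

\begin{lem}\label{lem:few}
Let $\fg$ be bounded and submodular on a set-algebra, let $Y$ be measurable, and let $\delta>0$. In any family of pairwise disjoint measurable sets, at most $2\|\fg\|/\delta$ members $X$ satisfy $\fg(Y\cup X)\le\fg(Y)-\delta$, and at most $2\|\fg\|/\delta$ members satisfy $\fg(Y\setminus X)\le\fg(Y)-\delta$.
\end{lem}
\begin{proof}
For disjoint $X_1,\dots,X_m$, submodularity and induction give
\[
-2\|\fg\|\le\fg\Bigl(Y\cup\bigcup_{i=1}^mX_i\Bigr)-\fg(Y)\le\sum_{i=1}^m\bigl(\fg(Y\cup X_i)-\fg(Y)\bigr).
\]
The same inequalities hold when the sets are removed from $Y$ instead of being added to it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
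The operation $\fg\mapsto\fg^c$ preserves submodularity, convergence and regularity on $C$, and it interchanges the two kinds of continuity. So it suffices to treat continuity from above. Theorem~\ref{thm:main}(b) shows that (iii) implies (i).

Assume (ii), and let $\fg$ be a regular limit, so that $a_k(\fg)\to0$. Let $X_n\downarrow X$ and $D_n=X_n\setminus X$. We have $\fg(X_n)\le\fg(X)+\fg(D_n)$, so by Corollary~\ref{cor:envelope} it is enough to show that $\limsup_n\fg(D_n)\le0$. Suppose that $\fg(D_n)>\eps>0$ for infinitely many $n$. For each such $n$, the sets $D_n\setminus D_m$ increase to $D_n$, and the same corollary gives $\fg(D_n\setminus D_m)>\eps$ for large $m$. This produces infinitely many disjoint sets of value greater than $\eps$, a contradiction. Thus (iii) holds.

Finally, let $\fg$ be a limit as in (i), and suppose that (ii) fails. Then there is an $\eps>0$ with $a_k(\fg)>\eps$ for all $k$. We construct, for each $n$, disjoint sets $Y_1^n,\dots,Y_n^n$ of value greater than $\eps$. Given these sets for some $n\ge0$, take a sufficiently large family of disjoint sets of value greater than $\eps$. By Lemma~\ref{lem:few}, one of its members $X$ satisfies $\fg(Y_j^n\setminus X)>\eps$ for all $j\le n$. Put $Y_j^{n+1}=Y_j^n\setminus X$ for $j\le n$, and $Y_{n+1}^{n+1}=X$. The sets $Z_j=\bigcap_{n\ge j}Y_j^n$ are pairwise disjoint, and $\fg(Z_j)\ge\eps$ by continuity from above.

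We thin out this sequence in the manner of Rosenthal's lemma~\cite{Rosenthal}. Let $N_0=\N$. Given an infinite set $N_{r-1}$, let $j_r$ be its least element, and split the remaining elements into infinitely many infinite sets. One of them, which we take as $N_r$, satisfies
\[
\fg\Bigl(Z_{j_r}\cup\bigcup_{j\in I}Z_j\Bigr)\ge\frac\eps2\qquad\text{for every }I\subseteq N_r.
\]
Otherwise, choosing a violating set $I$ in each of them would contradict Lemma~\ref{lem:few}. Now the sets $\bigcup_{q\ge r}Z_{j_q}$ decrease to $\emptyset$ and have value at least $\eps/2$, which contradicts continuity from above.
\end{proof}

\subsection{Exactness}
\label{sec:exact}

We finish by showing that the two parts of Theorem~\ref{thm:main} cannot be merged.

\begin{thm}\label{thm:exact}
There is a sequence of finite matroids whose rank functions, divided by the ranks of the matroids, are quotient-convergent, and for which $Q_3(\fg)\ne S_3$ for every regular limit $\fg$ on $\cB(C)$.
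\end{thm}
\begin{proof}
The construction is an infinite version of the elementary split matroids of~\cite{BKSYY}. Let $J=[4]^\N$, let $\lambda$ be $32$ times the uniform product measure, and let $G_i=\{x\in J\mid x_i=1\}$. Thus $\lambda(G_i)=8$, and $\lambda(G_i\cap G_j)=2$ for $i\ne j$. Choose a dense sequence $(r_i)$ in $[3,4]$ with $2^ir_i\in\Z$. For clopen $X\subseteq J$, define
\[
\rho(X)=\min\Bigl\{\lambda(X),\ 4,\ \inf_i\bigl(r_i+\lambda(X\setminus G_i)\bigr)\Bigr\}.
\]
This setfunction is increasing, and $\min\{\lambda,3\}\le\rho\le\lambda$. If $X$ depends on the first $n$ coordinates and $i>n$, then $r_i+\lambda(X\setminus G_i)\ge3+\frac34\lambda(X)\ge\min\{\lambda(X),4\}$. So only the indices $i\le n$ matter for $X$.

To check submodularity, write $\rho(X)=\min_F\bigl(w(F)+\lambda(X\setminus F)\bigr)$, where $F$ ranges over $\emptyset$, the sets $G_i$ and $J$, with weights $0$, $r_i$ and $4$, respectively. Let $F$ and $F'$ attain the minimum for $X$ and $Y$. If they are comparable, say $F\subseteq F'$, use $F$ for $X\cap Y$ and $F'$ for $X\cup Y$, and note that
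\[
\lambda((X\cap Y)\setminus F)+\lambda((X\cup Y)\setminus F')\le\lambda(X\setminus F)+\lambda(Y\setminus F').
\]
Otherwise $F=G_i$ and $F'=G_j$ with $i\ne j$, and
\[
\rho(X\cap Y)+\rho(X\cup Y)\le\lambda(X\cap Y)+4\le\lambda(X\setminus G_i)+\lambda(Y\setminus G_j)+6\le\rho(X)+\rho(Y).
\]

Let $\rho_n$ be the quotient of $\rho$ by the projection to $[4]^n$. Every clopen partition depends on finitely many coordinates, so $\rho_n\rto\rho$. For $n\ge5$, the function $2^{2n-5}\rho_n$ is integer valued, increasing, submodular and bounded by the cardinality. It is therefore a matroid rank function, whose normalization is $\rho_n/4$. We omit the factor $1/4$ from now on.

For $t\in[3,4]$, let $\alpha_t$ be the setfunction on $[3]$ with value $t$ on the nonempty subsets of $\{1,2\}$ and value $4$ on the sets containing $3$. Split $G_i$ into two clopen sets of measure $4$, and take $J\setminus G_i$ as the third class. The resulting quotient of $\rho$ is $\alpha_{r_i}$. Hence $\alpha_t\in S_3$ for every $t\in[3,4]$.

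Fix distinct $s,t\in(3,4)$, and let $\delta>0$ satisfy $10\delta<|s-t|$ and $\max\{s,t\}+\delta<4$. Suppose that the clopen partitions $(A,B,D)$ and $(A',B',D')$ give quotients of $\rho$ within $\delta$ of $\alpha_t$ and $\alpha_s$, respectively. We claim that
\begin{equation}\label{eq:far}
\rho(A\triangle A')\ge1.
\end{equation}
We have $\lambda(A),\lambda(B)\ge3-\delta$, and so $\lambda(A\cup B)>4>\rho(A\cup B)$. Hence, for some $i$,
\[
\rho(A\cup B)=r_i+\lambda(A\setminus G_i)+\lambda(B\setminus G_i).
\]
Since $\rho(B)\le r_i+\lambda(B\setminus G_i)$, it follows that $\lambda(A\setminus G_i)\le\rho(A\cup B)-\rho(B)\le2\delta$. Likewise $\lambda(B\setminus G_i)\le2\delta$, and therefore $|r_i-t|\le5\delta$. In the same way, $\lambda(A'\setminus G_j)\le2\delta$ and $|r_j-s|\le5\delta$ for some $j$. Then $i\ne j$, so $\lambda(A\cap A')\le2+4\delta$ and $\lambda(A\triangle A')\ge2-10\delta\ge1$. This proves~\eqref{eq:far}.

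Suppose that a regular limit $\fg$ realizes every $\alpha_t$ with $t\in(3,4)$, and let $A_t$ be the first class of a partition realizing it. For $s\ne t$, the common refinement of the two partitions gives a member of $Q_9(\fg)\subseteq\overline Q_9(\rho)$. Approximating it by quotients of $\rho$ and using~\eqref{eq:far}, we get $\fg(A_s\triangle A_t)\ge1$. So $\cB(C)$ is not separable in the pseudometric $\fg(X\triangle Y)$.

On the other hand, $a_k(\rho)\le32/k$, so $\fg$ is continuous from above by Theorem~\ref{thm:cont}. By~\cite[Lemma~4.2]{BBLT}, if an increasing submodular setfunction on a sigma-algebra is continuous from above, then every generating set-algebra is dense in this pseudometric. Thus the countable algebra $\cH$ is dense, a contradiction.
\end{proof}

\end{document}
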